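\documentclass[10pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\g{\mathfrak{g}}
\def\p{\mathfrak{p}}
\def\so{\mathfrak{so}}
\def\sp{\mathfrak{sp}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\scal{\mathrm{scal}}
\def\Id{\mathrm{Id}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\hook{\mathbin{\lrcorner}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{A short proof of the characterization of\\ quaternionic contact Fefferman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
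\maketitle

\begin{abstract}
J. Alt characterized the conformal Fefferman spaces of quaternionic contact manifolds in three ways: by symplectic conformal holonomy, by conditions of Sparling type, and by Biquard's explicit metric. We give a short proof of the full global theorem, including dimension seven. It rests on one condition on a Cartan connection: the first column of its curvature matrix vanishes. The Bianchi identity shows that this condition implies both quaternionic contact and conformal normality. It also shows that the condition can always be met, starting from the Biquard connection.
\end{abstract}

\section{Introduction}

Fefferman \cite{Fef} attached a conformal Lorentzian metric to a circle bundle over the boundary of a strictly pseudo-convex domain. The conformal structures arising in this way from CR manifolds can be recognized by Sparling's criteria \cite{Gra} or, as \v{C}ap and Gover showed, by their conformal holonomy \cite{CGa,CGb}. Alt \cite{Alt} established the corresponding results for the quaternionic contact (qc) manifolds of Biquard \cite{Biq}. The purpose of this note is to simplify the proof of his theorem.

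\begin{Definition}
A \emph{qc manifold} is a manifold $M^{4n+3}$, $n\geq1$, with a distribution $\D$ of rank $4n$ carrying a conformal class $[g]$ of positive definite metrics and a compatible quaternionic structure, subject to two conditions. First, for $g\in[g]$ and a local frame $I_1,I_2,I_3=I_1I_2$ of the quaternionic structure by complex structures (an \emph{admissible triple}), there are one-forms $\eta^1,\eta^2,\eta^3$ with common kernel $\D$ and
\begin{align}
d\eta^s(x,y)=2g(I_sx,y),\qquad x,y\in\D. \label{qc}
\end{align}
Second, there are \emph{Reeb fields} $\xi_1,\xi_2,\xi_3$ with
\begin{align}
\eta^r(\xi_s)=\delta_{rs},\qquad d\eta^r(\xi_s,x)=-d\eta^s(\xi_r,x),\qquad x\in\D. \label{Reeb}
\end{align}
\end{Definition}

The second condition is automatic for $n>1$ \cite{Biq}. For $n=1$ it is Duchemin's integrability condition \cite{Duch}.

Write $(i_1,i_2,i_3)=(i,j,k)$, and let $F_0\to M$ be the principal $SO(3)$-bundle of admissible triples. A choice of $g$ turns $\eta=\sum\eta^si_s$ into a tautological form on $F_0$, which $\pm q\in Sp(1)/\{\pm1\}=SO(3)$ transforms into $\bar q\eta q$. The Biquard connection of $g$ gives a connection form $\sigma=\sum\sigma^si_s$ on $F_0$ and a scalar curvature $\scal$. By a \emph{lift} of $F_0$ we mean a principal $Sp(1)$-bundle whose quotient by $\{\pm1\}$ is $F_0$.

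For a metric $f$ in dimension $m$ we follow the conventions of \cite{Alt}. The Schouten tensor is given by $\mathrm{Ric}+(m-2)\mathsf P+\tr(\mathsf P)f=0$, the Weyl tensor is $\mathsf W$, and the Cotton tensor $\mathsf C$ is skew in its first two arguments. For a conformal Killing field $\Bbbk_i$ we write $L_{\Bbbk_i}f=\lambda_if$ and denote the skew part of $\nabla\Bbbk_i$ by $\mathbf K_i$. The remaining terms are defined in section 2.

\begin{TheoremA}[Alt]
For a connected pseudo-Riemannian manifold $(F,f)$ of signature $(4n+3,3)$, $n\geq1$, the following conditions are equivalent.
\begin{enumerate}
\item[i)] $(F,[f])$ is a qc Fefferman space.
\item[ii)] $Hol(F,[f])\subseteq Sp(n+1,1)$, and the resulting integrable distribution of rank three is spanned by complete vector fields. Its leaves are regular and compact, and they are simply connected or have fundamental group $\Z_2$ and trivial monodromy.
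\item[iii)] There are linearly independent, light-like, mutually orthogonal conformal Killing fields $\Bbbk_1,\Bbbk_2$ such that, with $\Bbbk_3:=\mathbf K_1(\Bbbk_2)-\frac12\lambda_2\Bbbk_1$,
\begin{enumerate}
\item[a)] $\Bbbk_i\hook\mathsf W=\Bbbk_i\hook\mathsf C=0$ for $i=1,2$;
\item[b)] $\chi_{1,2}:=\mathsf P(\Bbbk_1,\Bbbk_2)+\frac14\lambda_1\lambda_2-\frac14\Bbbk_1(\lambda_2)-\frac14\Bbbk_2(\lambda_1)=0$;
\item[c)] $\beta_i:=\mathsf P(\Bbbk_i,\Bbbk_i)+\frac14\lambda_i^2-\frac12\Bbbk_i(\lambda_i)<0$ for $i=1,2,3$, and $\beta_1\beta_2=-\beta_3$.
\end{enumerate}
(Conditions a) and b) make $\Bbbk_3$ a conformal Killing field.) The three fields are complete, and the leaves of their span are as in ii).
\item[iv)] $F$ is the bundle $F_0$ of a qc manifold $M$, or a lift of it, with projection $p$, and for some $g\in[g]$ the metric $f$ is conformal to
\begin{align}
p^*g-2\sum_{s=1}^3\eta^s\odot\Big(\sigma^s+\frac{\scal}{32n(n+2)}\,\eta^s\Big),\qquad \alpha\odot\beta:=\tfrac12(\alpha\otimes\beta+\beta\otimes\alpha). \label{metric}
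\end{align}
\end{enumerate}
\end{TheoremA}

The proof will show that completeness, trivial monodromy and the conditions on $\beta_3$ follow from the other hypotheses.

There are two main difficulties. One is to compare normality for qc and for conformal Cartan connections. In \cite{Alt} this is done through an intermediate CR structure, using two comparison lemmas for codifferentials, Kostant's description of the harmonic curvature, and a result derived from curved BGG sequences. The other is to obtain (\ref{metric}). There \cite{Alt} uses the theory of Weyl structures and the computation of the qc Weyl connection in a second paper \cite{Alt2}.

We use none of these tools. Call a Cartan connection \emph{special} if the first column of its curvature matrix is zero. In section 3 one trace computation shows that a special connection is normal in both senses. In section 4 we correct the Biquard connection, by linear algebra, to a special connection whose first column displays (\ref{metric}). Conversely, a normal conformal connection with symplectic holonomy is special from the outset. The remaining equivalences then follow quickly in section 5.

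Several ingredients have precedents. The trace computation is the classical proof that hyperk\"ahler metrics are Ricci-flat (see \cite{Bes}), carried out on a null hyperplane. Viewing tractor curvature as an algebraic curvature tensor is familiar from the ambient metric, and is central to Hammerl's recent Berger criterion \cite{Ham}, where a similar rank argument also appears. The work closest to section 4 is that of Minchev and Slov\'ak \cite{MS}. They construct the qc Cartan connection by exterior calculus in the manner of Chern and Moser, determine all its curvature components, and then verify qc normality. That the canonical connection is special is known from \cite{Alt,MS}. Our simplification is to use this property as the normalization, so that the other curvature components never have to be found. Section 4 reproves in passing Biquard's description of the torsion and a structure equation from \cite{IMV,IV}, and its use of $d^2\eta=0$ is modelled on Hitchin's lemma on closed hyperk\"ahler triples \cite{Hit}. Section 5 follows the plan of \cite{CGb,Alt}, with elementary arguments in place of BGG operators and the general theory of twistor reductions.

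Besides standard facts on Lie group actions, we quote only what section 2 records: the existence and uniqueness of the connections that occur in the statement of theorem A, and the description of parallel adjoint tractors on an arbitrary conformal manifold. All of these are also used in \cite{Alt}.

\section{Background and conventions}

\subsection{Cartan geometries of qc type}

Let $V=\H\oplus\H^n\oplus\H$, with scalars acting on the right. For $v=(v_0,x,v_\infty)$ and $w=(w_0,y,w_\infty)$ put
$$h(v,w)=x^*y-\bar v_0w_\infty-\bar v_\infty w_0,\qquad \langle v,w\rangle=\Re h(v,w),$$
where $*$ is the conjugate transpose. Orthogonal complements refer to $\langle\,,\rangle$. Let $e_0=(1,0,0)$, $e_\infty=(0,0,1)$ and $L=e_0\H$, and let $e_1,\dots,e_{4n}$ be a real orthonormal basis of $\H^n$. Sums over $a$ run from $1$ to $4n$. On $\H^n$ we put $I_sx=-xi_s$, so that $I_1I_2=I_3$ and
\begin{align}
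\Im(x^*y)=-\sum_s\langle I_sx,y\rangle\, i_s. \label{Im}
\end{align}

The Lie algebra $\g$ of $G=Sp(V,h)=Sp(n+1,1)$ consists of the matrices
\begin{align}
\begin{pmatrix}\phi&\zeta^*&\psi\\ \theta&A&\zeta\\ \eta&\theta^*&-\bar\phi\end{pmatrix},\qquad \phi\in\H,\quad \theta,\zeta\in\H^n,\quad \eta,\psi\in\Im\H,\quad A\in\sp(n). \label{matrix}
\end{align}
It is graded by giving $\eta,\theta,(\phi,A),\zeta,\psi$ the degrees $-2,\dots,2$. Let $P\subset G$ be the stabilizer of $L$, and $Q\subset P$ the stabilizer of the ray $\R_+e_0$. They retract onto $Sp(1)\times Sp(n)$ and $Sp(n)$, so both are connected and simply connected. The subgroup $Q$ is normal in $P$, and $P/Q=Sp(1)$ is represented by the matrices $\mathrm{diag}(q,1,q)$.

A \emph{geometry of qc type} is a Cartan geometry $(\G\to M,\omega)$ of type $(G,P)$ or $(G/\{\pm1\},P/\{\pm1\})$. We name the entries of $\omega$, and of its pull-backs by local sections, as in (\ref{matrix}). The first column $\Omega e_0$ of the curvature $\Omega=d\omega+\omega\wedge\omega$ has the entries
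\begin{align}
\Phi&=d\phi+\phi\wedge\phi+\zeta^*\wedge\theta+\psi\wedge\eta, \label{Phi}\\
\Theta&=d\theta+\theta\wedge\phi+A\wedge\theta+\zeta\wedge\eta, \label{Theta}\\
N&=d\eta+\eta\wedge\phi-\bar\phi\wedge\eta+\theta^*\wedge\theta. \label{N}
\end{align}
The Bianchi identity reads $d\Omega=\Omega\wedge\omega-\omega\wedge\Omega$.

For any parabolic geometry, let $\kappa(Y,Y')=\Omega(\omega^{-1}Y,\omega^{-1}Y')$ be the curvature function. The geometry is \emph{regular} if $\kappa$ has positive homogeneity, which is the case if $\kappa$ takes values in $\p$. It is \emph{normal} if
\begin{align}
\sum_\alpha[\kappa(Y,Y_\alpha),Z^\alpha]-\frac12\sum_\alpha\kappa([Y,Z^\alpha],Y_\alpha)=0\qquad\text{for all }Y\in\g_-, \label{normal}
\end{align}
where $Y_\alpha$ and $Z^\alpha$ are bases of $\g/\p$ and of the nilradical $\p_+$, dual under a nonzero multiple of the Killing form.

Along a local section of a geometry of qc type, $(\theta,\eta)$ is a coframe on $M$. We put $\D=\ker\eta$ and use $\theta$ to transfer $\langle\,,\rangle$ and $I_s$ to $\D$. If $\omega$ is regular, then $N$ vanishes on $\D\times\D$, and by (\ref{Im}) this is (\ref{qc}). A change of section replaces $\eta$ by $\bar b\eta b$ and $\theta|_\D$ by $U\theta b$, with $b\in\H\setminus\{0\}$ and $U\in Sp(n)$. So $\D$, $[g]$ and the quaternionic structure are well defined. They form the \emph{underlying structure}.

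\begin{Theorem}[\cite{Tan}; see 3.1.14 and 4.3.3 of \cite{CS}] \label{Tanaka}
Every qc manifold underlies a regular normal geometry of type $(G/\{\pm1\},P/\{\pm1\})$. This \emph{canonical} geometry is unique up to an isomorphism covering the identity.
\end{Theorem}

For any geometry of qc type, $\G/Q\to M$ is a principal bundle with group $Sp(1)$ or $SO(3)$. Let $\tilde P\subset O(V)$ be the stabilizer of $\R_+e_0$. Then $\omega$ extends to a Cartan connection of conformal type $(O(V),\tilde P)$ on $\G\times_Q\tilde P\to\G/Q$. Its conformal class is represented by the local pull-backs of
\begin{align}
\langle\omega e_0,\omega e_0\rangle=|\theta|^2-2\sum_s\eta^s\odot\phi^s,\qquad\text{where }\Im\phi=\sum_s\phi^si_s. \label{class}
\end{align}

\begin{Definition}
A \emph{qc Fefferman space} is the conformal manifold $\G/Q$ of a regular normal geometry of qc type whose underlying structure is a qc manifold.
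\end{Definition}

Both groups have to be admitted here, since theorem A allows fibers $S^3$ as well as $SO(3)$.

\subsection{The Biquard connection}

\begin{Theorem}[\cite{Biq}, and \cite{Duch} for $n=1$; see section 2 of \cite{IV}] \label{Biquard}
Fix $g\in[g]$ on a qc manifold, and let $\V$ be the span of the Reeb fields. There is a unique linear connection that preserves $\D$, $\V$, $g$, the quaternionic structure and the identification $\xi_s\mapsto I_s$, and whose torsion $T$ has the following properties. For $x,y\in\D$ we have $T(x,y)=-[x,y]_\V$. Each $T_s=T(\xi_s,\cdot)|_\D$ is an endomorphism of $\D$ orthogonal to $\sp(n)\oplus\mathrm{span}(I_1,I_2,I_3)$.
\end{Theorem}

If $R^B$ is its curvature, then $\scal$ is the trace of $x\mapsto\sum_aR^B(x,e_a)e_a$ on $\D$.

\subsection{Conformal tractors and holonomy}

Given $f\in[f]$, the standard tractor bundle \cite{BEG} is $\T=\R\oplus TF\oplus\R$, with the quadratic form $2t_0t_\infty+f(v,v)$ on triples $(t_0,v,t_\infty)$. The ray through $X=(1,0,0)$ is independent of $f$. The tractor connection and a general skew endomorphism $J$ of $\T$ have the form
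\begin{align}
\nabla_v=\nabla^f_v+\begin{pmatrix}0&\mathsf P(v)&0\\ v&0&-\mathsf P(v)^\sharp\\ 0&-v^\flat&0\end{pmatrix},\qquad
J=\begin{pmatrix}-\alpha&\gamma&0\\ \Bbbk&\mathbf K&-\gamma^\sharp\\ 0&-\Bbbk^\flat&\alpha\end{pmatrix}. \label{tractor}
\end{align}
The curvature $\Omega$ of $\nabla$ has components $\mathsf W$ and $\mathsf C$, and it annihilates $X$. The unique normal conformal Cartan geometry is the bundle of isometries $u:V\to\T_x$ with $u(e_0)\in\R_+X$, together with the connection form of $\nabla$. That is, along any curve of such frames,
\begin{align}
\frac{\nabla u}{dt}=u\circ\omega(\dot u). \label{frames}
\end{align}

\begin{Proposition}[proposition 2.2 of \cite{Gov}] \label{Gover}
The map $J\mapsto\Bbbk$ is a bijection from the parallel skew endomorphisms of $\T$ onto the conformal Killing fields with $\Bbbk\hook\Omega=0$, that is, with $\Bbbk\hook\mathsf W=\Bbbk\hook\mathsf C=0$.
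\end{Proposition}

A reduction $Hol(F,[f])\subseteq Sp(n+1,1)$ is a parallel right $\H$-module structure on $\T$ in which each $b\in\Im\H$ acts by a skew endomorphism. By (\ref{tractor}), the vector field $\Bbbk_b$ of this endomorphism is determined by
\begin{align}
\nabla_{\Bbbk_b}X\equiv Xb\pmod{\R X}. \label{kb}
\end{align}
Hence $b\mapsto\Bbbk_b$ is injective at every point. Its image is the distribution in (ii). Since $G$ is transitive on null rays, the $\H$-linear frames $u$ form a principal $Q$-bundle $\G\to F$. On it $\omega$ takes values in $\g$, and by counting dimensions it is a Cartan connection of type $(G,Q)$.

The leaves are \emph{regular} if every sufficiently small transversal meets each leaf at most once. For compact leaves this is equivalent to trivial leaf holonomy. A leaf has \emph{trivial monodromy} if, on its preimage in $\G$, the form $\omega$ is the pull-back of the Maurer--Cartan form by a map to $P/\{\pm1\}$.

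\section{Normality of special geometries}

\begin{Definition}
A geometry of qc type is \emph{special} if $\Omega e_0=0$, that is, if $\Phi$, $\Theta$ and $N$ vanish.
\end{Definition}

This is equivalent to the $P$-invariant condition $\Omega L=0$, so it can be checked along local sections.

The map $Y\mapsto Ye_0$ identifies $\g/\p$ with $e_0^\perp/L$. At each point of $\G$ we can therefore define a $\g$-valued two-form $R$ on $e_0^\perp$ by $R(Ye_0,Y'e_0)=\kappa(Y,Y')$. It satisfies $R(L,\cdot)=0$.

\begin{Proposition} \label{special}
A special geometry satisfies
\begin{align}
\sum_aR(e_a,e_ai_s)=0,\qquad \sum_aR(v,e_a)e_a=0\quad\text{for all }v\in e_0^\perp. \label{traces}
\end{align}
It is regular and normal, and its extension to conformal type is normal. Its underlying structure is a qc manifold, also for $n=1$.
\end{Proposition}

\begin{proof}
\emph{The traces.} Applying the Bianchi identity to $e_0$ gives $\Omega\wedge\omega e_0=0$, which says
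\begin{align}
R(u,v)w+R(v,w)u+R(w,u)v=0,\qquad u,v,w\in e_0^\perp. \label{cyclic}
\end{align}
As for a Riemannian curvature tensor, it follows that $\langle R(u,v)w,z\rangle=\langle R(w,z)u,v\rangle$ on $e_0^\perp$. Put $\rho_s=\sum_aR(e_a,e_ai_s)\in\g$. For $v,w\in e_0^\perp$,
$$\langle\rho_sv,w\rangle=\sum_a\langle R(v,w)e_a,e_ai_s\rangle=0,$$
because the middle block of $R(v,w)$ lies in $\sp(n)$, which is orthogonal to $I_s$. So $\rho_s$ maps the hyperplane $e_0^\perp$ into $\R e_0$, and its real rank is at most two. Being $\H$-linear, it vanishes.

Now sum (\ref{cyclic}) over the triples $(v,e_a,e_ai)$. The middle terms give $\rho_1v=0$. The first terms give $\sum_aR(v,e_a)e_ai$. So do the last terms, as one sees by passing to the orthonormal basis $e_ai$. This proves (\ref{traces}).

\emph{Normality.} We treat both cases together. In the qc case let $\ell=L$ and $h'=h$. In the conformal case let $\ell=\R e_0$ and $h'=\langle\,,\rangle$, and replace $\g$ by $\so(V)$; by equivariance it suffices to work at points of $\G$. In both cases $\g/\p=e_0^\perp/\ell$, the curvature function is $R$, and $\p_+$ consists of the maps
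$$Z_w:v\mapsto e_0\,h'(w,v)-w\,h'(e_0,v),\qquad w\in\ell^\perp/\R e_0.$$
We have $\frac12\Re\tr(YZ_w)=\langle Ye_0,w\rangle$, and $[Y,Z_w]=Z_{Yw}$ whenever $Ye_0=0$. Hence the first sum in (\ref{normal}) is $Z_r$, where
$$r=\sum_\alpha R(Ye_0,w_\alpha)w^\alpha$$
and $w_\alpha,w^\alpha$ are dual bases of $e_0^\perp/\ell$ and $\ell^\perp/\R e_0$. For the pairs $(w_\alpha,w^\alpha)$ take $(e_a,e_a)$, $(e_\infty i_s,-e_0i_s)$ and, in the conformal case, also $(e_0i_s,-e_\infty i_s)$. A pair with a member in $L$ contributes nothing, so $r=0$ by (\ref{traces}).

In the second sum of (\ref{normal}), the bracket $[Y,Z^\alpha]$ lies in $\p$ except in the qc case with $Y\in\g_{-2}$ and $Z^\alpha=Z_{e_a}$. If $Ye_0=e_\infty i_s$, then $[Y,Z_{e_a}]e_0=-e_ai_s$, and the sum is $\rho_s=0$. Thus both connections are normal. Regularity holds because $\kappa$ takes values in $\p$.

\emph{Reeb fields.} Take any local section and identify $\D$ with $\H^n$ by $\theta$. Define an $\H^n$-valued function $z$ by $\Re\phi(x)=\langle z,x\rangle$ for $x\in\D$, and define $\xi_s$ by $\eta(\xi_s)=i_s$ and $\theta(\xi_s)=zi_s$. Then $N=0$ gives
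$$d\eta(\xi_s,x)=2\Im\big(i_s(z^*x-\phi(x))\big).$$
Since $z^*x-\phi(x)$ is imaginary, the $i_r$-component of the right side is skew in $r,s$. This is (\ref{Reeb}).
\end{proof}

\section{Special geometries and Fefferman metrics}

\subsection{Algebraic preliminaries}

\begin{Lemma} \label{algebra}
Let $\eta:\V\to\Im\H$ be an isomorphism of real vector spaces.
\begin{enumerate}
\item[(a)] The map $\mu\mapsto\eta\wedge\mu+\mu\wedge\eta=2\Im(\eta\wedge\mu)$ is a bijection $\V^*\otimes\Im\H\to\Lambda^2\V^*\otimes\Im\H$.
\item[(b)] The map $z\mapsto z\wedge\eta$ is a bijection $\V^*\otimes\H\to\Lambda^2\V^*\otimes\H$.
\item[(c)] Let $E_1,E_2,E_3$ be real endomorphisms of $\H^n$ such that $I_rE_s+E_s^\top I_r$ is skew in the indices $r,s$. Then $E_s=A_s+I_sS$, with $A_s\in\sp(n)$ and one symmetric real endomorphism $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a) and (b) the dimensions agree, so we check injectivity. If $\mu$ is in the kernel, then $\Re([\mu(u),\eta(v)]\eta(w))$ is symmetric in $u,v$ and skew in $v,w$. It therefore vanishes, and $\mu=0$. If $z\wedge\eta=0$, then $z_s=z(\eta^{-1}i_s)$ satisfies $z_ri_s=z_si_r$. This gives $z_1=-z_2k=-z_3j$ and $z_3=-z_1j$. So $z_1=-z_1$, and $z=0$.

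In (c), the case $r=s$ says that $E_s=I_sS_s$ with $S_s$ symmetric. For $\{r,s,t\}=\{1,2,3\}$ the hypothesis then says that $S_r-S_s$ anticommutes with $I_t$. Conjugation by the $I_t$ splits any symmetric endomorphism into symmetric parts $S^0+S^1+S^2+S^3$. Here $S^0$ commutes with all $I_t$, while $S^t$ commutes with $I_t$ and anticommutes with the other two. Thus $S_r^0=S_s^0$ and $S_r^t=S_s^t$. Let $S$ have these common values as its four parts. Then $S_s-S$ commutes with $I_s$ and anticommutes with the other two. So $A_s=I_s(S_s-S)$ is skew and $\H$-linear.
\end{proof}

\subsection{From the Biquard connection to a special geometry}

Let $M$ be a qc manifold and fix $g\in[g]$. On a small open set $M'$ choose an admissible triple, and put $\eta=\sum\eta^si_s$. Choose an $\H^n$-valued one-form $\theta$ with kernel $\V$ that identifies $(\D,g,I_s)$ with $(\H^n,\langle\,,\rangle,I_s)$. In the trivializations $\theta$ and $\eta$, the Biquard connection is
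$$x\mapsto dx+Bx-x\sigma\ \text{ on }\D,\qquad b\mapsto db+[\sigma,b]\ \text{ on }\V.$$
Here $B$ has values in $\sp(n)$, and $\sigma$ is the local connection form of $F_0$. Consequently
\begin{align}
\theta(T)=d\theta+B\wedge\theta+\theta\wedge\sigma,\qquad \eta(T)=d\eta+\eta\wedge\sigma+\sigma\wedge\eta. \label{torsion}
\end{align}
Any $\g$-valued one-form (\ref{matrix}) on $M'$ with these entries $\theta,\eta$ extends to a Cartan connection on $M'\times P/\{\pm1\}$.

\begin{Proposition} \label{existence}
The other entries can be chosen so that this connection is special and
$$\phi=\sigma+\frac{\scal}{32n(n+2)}\,\eta.$$
\end{Proposition}

\begin{proof}
Start with $\phi=\sigma$, $A=B$, $\zeta=0$ and $\psi=0$. We remove $N$, $\Theta$ and $\Phi$ in turn. By (\ref{Phi})--(\ref{N}), no step disturbs the earlier ones. Forms on $\V$ are extended by zero on $\D$. All corrections are given by fixed linear maps, so they are smooth.

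\emph{Step 1: $N=0$.} At present $N=\eta(T)+\theta^*\wedge\theta$. By theorem \ref{Biquard}, (\ref{qc}) and (\ref{Im}), this vanishes when one argument lies in $\D$. By lemma \ref{algebra}(a) there is $\mu\in\V^*\otimes\Im\H$ such that $\phi=\sigma+\mu$ gives $N=0$. From now on, for any $A,\zeta,\psi$, the lower left entry of the Bianchi identity reads
\begin{align}
\Im(\theta^*\wedge\Theta+\eta\wedge\Phi)=0. \label{Bianchi}
\end{align}

\emph{Step 2: $\Theta=0$.} At present $\Theta=\theta(T)+\theta\wedge\mu$, which vanishes on $\D\times\D$. For $x\in\D$ put
\begin{align}
E_sx=\Theta(\xi_s,x)=T_sx-x\mu(\xi_s). \label{E}
\end{align}
Evaluate (\ref{Bianchi}) on $(\xi_s,x,y)$ with $x,y\in\D$. By (\ref{Im}) we get
$$\sum_r\big\langle(I_rE_s+E_s^\top I_r)x,y\big\rangle\, i_r=-\Im\big(i_s\Phi(x,y)\big).$$
At this stage $\Phi=d\phi+\phi\wedge\phi$ is imaginary, so the $i_r$-component of the right side is skew in $r,s$. Lemma \ref{algebra}(c) gives $E_s=A_s+I_sS$. Now set
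$$A=B-\sum_sA_s\eta^s,\qquad \zeta=-S\theta+z,\qquad\text{with } z\in\V^*\otimes\H^n.$$
This leaves $\Theta$ unchanged on $\D\times\D$, and adds $-A_sx+(Sx)i_s=-E_sx$ to $\Theta(\xi_s,x)$. On $\V\times\V$ it adds $z\wedge\eta$. By lemma \ref{algebra}(b) we can choose $z$ so that $\Theta=0$.

\emph{Step 3: $\Phi=0$.} Now (\ref{Bianchi}) says $\Im(\eta\wedge\Phi)=0$, for any $\psi$. For $x,y\in\D$ it makes all three products $i_s\Phi(x,y)$ real, so $\Phi(x,y)=0$.

The form $\psi$ contributes $\psi(x)i_s$ to $\Phi(x,\xi_s)$. Choose $\psi|_\D$ so that all $\Phi(x,\xi_s)$ are imaginary. Since $\Im(\eta\wedge\Phi(x,\cdot))=0$, lemma \ref{algebra}(a) gives $\Phi(x,\cdot)=0$.

By lemma \ref{algebra}(b), what remains is $\Phi=\nu\wedge\eta$ with $\nu\in\V^*\otimes\H$. Choose $\psi|_\V$ so that $\nu$ is real. Then $0=\Im(\eta\wedge\Phi)=-\nu\wedge\eta\wedge\eta$. The three components of $\eta\wedge\eta$ span $\Lambda^2\V^*$, so $\nu=0$. The connection is now special.

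\emph{Step 4: the value of $\mu$.} Put $c=\tr(S)/4n$. The orthogonal projection of $E_s=A_s+I_sS$ to $\mathrm{span}(I_1,I_2,I_3)$ is $cI_s$, and that of $T_s$ is zero. So (\ref{E}) gives $\mu(\xi_s)=ci_s$, that is, $\mu=c\eta$.

To find $c$, write $R^B(x,y)w=\Omega_B(x,y)w-w\,\Omega_\sigma(x,y)$, where $\Omega_B=dB+B\wedge B$ and $\Omega_\sigma=d\sigma+\sigma\wedge\sigma$. The middle block of $\Omega$ is $\Omega_0=dA+A\wedge A+\theta\wedge\zeta^*+\zeta\wedge\theta^*$. On $\D\times\D$, this formula and $\Phi=0$ give
$$\Omega_B=\Omega_0+\sum_sA_s\,d\eta^s+\theta\wedge(S\theta)^*+S\theta\wedge\theta^*,\qquad \Omega_\sigma=c\,\theta^*\wedge\theta+(S\theta)^*\wedge\theta.$$
By (\ref{traces}), $\Omega_0$ contributes nothing to $\scal$. Neither do the $A_s$, since $\tr(A_sI_s)=0$. The rest is an $Sp(n)$-invariant linear function of the symmetric endomorphism $S$. Since $\H^n$ is irreducible, it depends only on $\tr S$, and we may compute it with $S=c\,\Id$. The corresponding part of $\sum_aR^B(x,e_a)e_a$ is then
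$$2c\sum_a\big(xe_a^*e_a-2e_ax^*e_a+e_ae_a^*x\big)=2c\,(4n+4+4)\,x,$$
where we used $\sum_ae_ax^*e_a=-2x$ and $\sum_ae_ae_a^*x=4x$. Taking the trace gives $\scal=32n(n+2)c$.
\end{proof}

\subsection{Biquard's metric (A.i $\Leftrightarrow$ A.iv)}

By proposition \ref{special} the geometry just constructed is regular and normal, and it induces the given qc structure on $M'$. By theorem \ref{Tanaka} it is the restriction of the canonical geometry $(\G,\omega)$ of $M$. In particular, \emph{the canonical geometry of a qc manifold is special}.

Each point of $\G$ determines an admissible triple through $\theta$, and this identifies $\G/Q$ with $F_0$. Over $M'$, moving our section by $\mathrm{diag}(q,1,q)$ changes the first column of $\omega$ to
$$\big(\bar q\sigma q+\bar q\,dq+c\,\bar q\eta q,\ \ \theta q,\ \ \bar q\eta q\big),\qquad c=\frac{\scal}{32n(n+2)}.$$
On $F_0|_{M'}=M'\times SO(3)$, the form $\bar q\sigma q+\bar q\,dq$ is the connection form and $\bar q\eta q$ is the tautological form. Also $|\theta q|^2=p^*g$. So (\ref{class}) is exactly (\ref{metric}), for every $g\in[g]$. This proves the equivalence for fiber $SO(3)$.

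Let $\G'$ be a regular normal geometry of type $(G,P)$ over $M$. Then $\G'/\{\pm1\}$ is the canonical geometry, so $\G'/Q$ is a lift of $F_0$ and carries the pulled-back conformal class. Conversely, let $F$ be a lift of $F_0$. Then $\G'=\G\times_{F_0}F$ is a principal bundle over $M$ with group $(P/\{\pm1\})\times_{SO(3)}Sp(1)=P$, where both products are fiber products. The pull-back of $\omega$ to $\G'$ is regular and normal, and $\G'/Q=F$. This proves the equivalence for fiber $S^3$. \qed

\section{Holonomy and conformal Killing fields}

\begin{Lemma} \label{scalar}
Let $S$ be a parallel endomorphism of $\T$. Suppose either that $SX\in\R X$ everywhere, or that $S$ is symmetric and $\langle SX,X\rangle=0$ everywhere. Then $S$ is a constant multiple of the identity.
\end{Lemma}

\begin{proof}
By (\ref{tractor}), $X$ and its first derivatives span $X^\perp$, and together with the second derivatives they span $\T$. Under the second hypothesis, differentiation gives $\langle SX,X^\perp\rangle=0$. So $SX=tX$ for a function $t$ in either case. This function is a root of the constant characteristic polynomial of $S$, so it is constant. Then $\ker(S-t\,\Id)$ is a parallel subbundle containing $X$, and hence equals $\T$.
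\end{proof}

\subsection{Symplectic holonomy (A.i $\Leftrightarrow$ A.ii)}

Suppose first only that $Hol(F,[f])\subseteq Sp(n+1,1)$, and let $(\G\to F,\omega)$ be the bundle of $\H$-linear frames from section 2.3. For $Y\in\p$ put $\hat Y=\omega^{-1}(Y)$, and write $Ye_0=e_0b$. Applying (\ref{frames}) to $e_0$ and comparing with (\ref{kb}) shows that
\begin{align}
\hat Y\text{ projects to }\Bbbk_{\Im b}. \label{projects}
\end{align}

\emph{(i) $\Rightarrow$ (ii).} Let $F=\G/Q$ be a qc Fefferman space. By section 4.3 the geometry $(\G,\omega)$ is special, so its conformal extension is normal by proposition \ref{special}. Hence $\T=\G\times_QV$, and the tractor connection is induced by the $\g$-valued form $\omega$. This is a holonomy reduction to $Sp(n+1,1)$, with $\G$ as its bundle of $\H$-linear frames.

By (\ref{projects}), the $\Bbbk_b$ are the fundamental fields of the principal bundle $F\to M$. So they are complete, and the leaves are the fibers, which are regular and diffeomorphic to $S^3$ or $SO(3)$. The preimage of a leaf is a fiber of $\G\to M$. There $\omega$ is the Maurer--Cartan form, so the monodromy is trivial.

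\emph{(ii) $\Rightarrow$ (i).} We make the frame bundle $\G$ into a special geometry over the leaf space. By (\ref{projects}) and proposition \ref{Gover} we have $\hat Y\hook\Omega=0$, and therefore
\begin{align}
L_{\hat Y}\omega=-[Y,\omega],\qquad [\hat Y,\hat Y']=\widehat{[Y,Y']}\qquad\text{for }Y,Y'\in\p. \label{Lie}
\end{align}
The fields $\Bbbk_b$ are tangent to compact leaves, hence complete. An integral curve of $\hat Y$ solves the linear equation $\nabla u/dt=u\circ Y$ over a flow line of one of them. Since $\G$ is closed in the bundle $\mathrm{Hom}(V,\T)$, the field $\hat Y$ is complete too.

A Lie algebra action by complete vector fields integrates to an action of the simply connected group \cite{Pal}. So $P$ acts on $\G$ from the right with fundamental fields $\hat Y$. This extends the action of the connected group $Q$, and $\omega$ is $P$-equivariant by (\ref{Lie}).

The quotient $P/Q=Sp(1)$ now acts on $F$ with fundamental fields $\Bbbk_b$, and its orbits are the leaves. Each stabilizer is discrete and isomorphic to the fundamental group of the leaf. It is therefore trivial or $\{\pm1\}$, since $-1$ is the only element of order two in $Sp(1)$.

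Suppose $-1$ fixes a point $x$. Take an invariant Riemannian metric and a small geodesic disc normal to the orbit at $x$. The element $-1$ preserves this disc and every leaf, so by regularity it fixes the disc pointwise. Being central, it then fixes a neighborhood of $x$. Its fixed set is thus open and closed. Hence either $Sp(1)$ acts freely on $F$, or $-1$ acts trivially and $SO(3)$ acts freely. In both cases the orbit space $M$ is a manifold, and the $P$-orbits are the fibers of the submersion $\G\to M$.

In the first case $P$ acts freely on $\G$. In the second case the action of $-1\in P$ covers the identity of $F$, commutes with $Q$ and preserves $\omega$. By (\ref{frames}) it has the form $u\mapsto S\circ u$, where $S$ is a parallel isometry of $\T$ with $SX\in\R_+X$. Lemma \ref{scalar} gives $S=\Id$. So $P/\{\pm1\}$ acts on $\G$, and it acts freely because $Q$ acts freely on $\G$ and $SO(3)$ acts freely on $F$.

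Thus $(\G\to M,\omega)$ is a geometry of qc type. It is special because the tractor curvature annihilates $X$. By proposition \ref{special} it is regular and normal, and $M$ is a qc manifold. By construction its Fefferman space is $(F,[f])$. \qed

\subsection{Criteria of Sparling type (A.ii $\Leftrightarrow$ A.iii)}

Let $J_i$ be parallel skew endomorphisms of $\T$, with entries named as in (\ref{tractor}). The first column of $\nabla J_i=0$ gives $\nabla\Bbbk_i=\alpha_i\Id+\mathbf K_i$ and $\gamma_i=\mathsf P(\Bbbk_i)-d\alpha_i$. In particular $\lambda_i=2\alpha_i$. Multiplying matrices, we find
\begin{align}
J_iJ_jX=\Big(\mathsf P(\Bbbk_i,\Bbbk_j)+\tfrac14\lambda_i\lambda_j-\tfrac12\Bbbk_j(\lambda_i),\ \ \mathbf K_i(\Bbbk_j)-\tfrac12\lambda_j\Bbbk_i,\ \ -f(\Bbbk_i,\Bbbk_j)\Big). \label{product}
\end{align}

\emph{(ii) $\Rightarrow$ (iii).} Let $J_1,J_2$ be multiplication by the quaternions $i,j$, and put $J_3=J_1J_2$. Their vector fields form a frame of the distribution in (ii). They are complete because the leaves are compact, and they satisfy a) by proposition \ref{Gover}. By (\ref{product}), the field of $J_3$ is $\Bbbk_3$. Now apply $J_iJ_j+J_jJ_i=-2\delta_{ij}\Id$ to $X$. The last entry of (\ref{product}) gives $f(\Bbbk_i,\Bbbk_j)=0$. The first entry gives $\chi_{1,2}=0$ and $\beta_1=\beta_2=\beta_3=-1$.

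\emph{(iii) $\Rightarrow$ (ii).} By a) and proposition \ref{Gover}, the fields $\Bbbk_1,\Bbbk_2$ come from parallel skew endomorphisms $J_1,J_2$. Since $f(\Bbbk_i,\Bbbk_j)=0$ for $i,j\in\{1,2\}$, lemma \ref{scalar} applies to the symmetric endomorphisms $J_iJ_j+J_jJ_i$. Reading off the constants from (\ref{product}), we obtain
$$J_1^2=\beta_1\Id,\qquad J_2^2=\beta_2\Id,\qquad J_1J_2+J_2J_1=2\chi_{1,2}\Id=0.$$
So $J_3=J_1J_2$ is parallel and skew, with vector field $\Bbbk_3$. Its square is $-\beta_1\beta_2\Id$, so $\beta_3=-\beta_1\beta_2$ holds automatically. The constants $\beta_1,\beta_2$ are negative, so $J_1/\sqrt{-\beta_1}$ and $J_2/\sqrt{-\beta_2}$ are anticommuting, parallel, skew complex structures. They reduce the holonomy to $Sp(n+1,1)$. The resulting distribution is spanned by $\Bbbk_1,\Bbbk_2,\Bbbk_3$, so the global conditions in (iii) are those in (ii).

This completes the proof of theorem A. \qed

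\begin{thebibliography}{99}

\bibitem{Alt} J. Alt, On quaternionic contact Fefferman spaces, Differential Geom. Appl. 28 (2010), 376--394; arXiv:1003.1849.

\bibitem{Alt2} J. Alt, Weyl connections and the local sphere theorem for quaternionic contact structures, Ann. Global Anal. Geom. 39 (2011), 165--186; arXiv:1003.1850.

\bibitem{BEG} T. N. Bailey, M. G. Eastwood, A. R. Gover, Thomas's structure bundle for conformal, projective and related structures, Rocky Mountain J. Math. 24 (1994), 1191--1217.

\bibitem{Bes} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{Biq} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).

\bibitem{CGa} A. \v{C}ap, A. R. Gover, CR-tractors and the Fefferman space, Indiana Univ. Math. J. 57 (2008), 2519--2570.

\bibitem{CGb} A. \v{C}ap, A. R. Gover, A holonomy characterisation of Fefferman spaces, Ann. Global Anal. Geom. 38 (2010), 399--412; arXiv:math/0611939.

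\bibitem{CS} A. \v{C}ap, J. Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{Duch} D. Duchemin, Quaternionic contact structures in dimension 7, Ann. Inst. Fourier 56 (2006), 851--885.

\bibitem{Fef} C. Fefferman, Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains, Ann. of Math. 103 (1976), 395--416.

\bibitem{Gov} A. R. Gover, Laplacian operators and Q-curvature on conformally Einstein manifolds, Math. Ann. 336 (2006), 311--334; arXiv:math/0506037.

\bibitem{Gra} C. R. Graham, On Sparling's characterization of Fefferman metrics, Amer. J. Math. 109 (1987), 853--874.

\bibitem{Ham} M. Hammerl, A Berger criterion for conformal holonomy, arXiv:2612.22576 (2026).

\bibitem{Hit} N. J. Hitchin, The self-duality equations on a Riemann surface, Proc. London Math. Soc. 55 (1987), 59--126.

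\bibitem{IMV} S. Ivanov, I. Minchev, D. Vassilev, \emph{Quaternionic contact Einstein structures and the quaternionic contact Yamabe problem}, Mem. Amer. Math. Soc. 231 (2014); arXiv:math/0611658.

\bibitem{IV} S. Ivanov, D. Vassilev, Quaternionic contact manifolds with a closed fundamental 4-form, Bull. London Math. Soc. 42 (2010), 1021--1030; arXiv:0810.3888.

\bibitem{MS} I. Minchev, J. Slov\'ak, On the equivalence of quaternionic contact structures, Ann. Global Anal. Geom. 53 (2018), 331--375; arXiv:1610.09715.

\bibitem{Pal} R. S. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. 22 (1957).

\bibitem{Tan} N. Tanaka, On the equivalence problems associated with simple graded Lie algebras, Hokkaido Math. J. 8 (1979), 23--84.

\end{thebibliography}

\end{document}
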